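\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf1}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\cc}{\mathbf c}
\newcommand{\DD}{\boldsymbol\Delta}
\newcommand{\Aop}{\mathsf A}
\newcommand{\Bop}{\mathsf B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\mult}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q;G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dinv}{dinv}
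\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\st}{st}

\title{Two-variable Andrews--Gordon identities for $X^a=Y^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang, Jiang, and Oblomkov (HJO) attached polynomials $N_{a,b;N}(q,t)$ to the singularity $X^a=Y^b$. Huang, Lau, and Ono evaluated them at $t=1$ in terms of bounded cylindric partitions of balanced profile. We remove the specialization $t=1$, and we simultaneously insert the linear terms of the Andrews--Gordon identities. For each coprime pair $1<a<b$ this gives $1+(a-1)(b-1)/2$ identities in two variables. Their profiles run from the balanced one to the vacuum, and $t$ records an explicit crossing statistic. Setting $t=1$ and letting $N\to\infty$ proves the general form of the HJO conjecture, with explicit products. The proof realizes both sides as traces of closed braids in a twice-punctured torus and exchanges the two parameters by means of a pentagon relation.
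\end{abstract}
\maketitle

\section{Introduction}

Put $(q)_n=(q;q)_n:=\prod_{j=1}^n(1-q^j)$. For $0\le r\le m$, the Andrews--Gordon identities \cite{Andrews} state that
\begin{equation}\label{eq:AG}
 \sum_{0=n_0\le n_1\le\cdots\le n_m}
 \frac{q^{n_1^2+\cdots+n_m^2+n_1+\cdots+n_r}}{\prod_{i=1}^m(q)_{n_i-n_{i-1}}}
 =\prod_{\substack{j\ge1\\ j\not\equiv0,\,\pm(m+1-r)\ (\mathrm{mod}\ 2m+3)}}\frac1{1-q^j}.
\end{equation}
The Rogers--Ramanujan identities are the two cases with $m=1$. Huang, Lau, and Ono (HLO) \cite{HLO} extended the case $r=0$ from the curve $X^2=Y^{2m+1}$ to every torus-knot singularity. Here we extend the whole family, in a finite form that retains a second variable.

\subsection{The general HJO conjecture}
Fix coprime integers $1<a<b$, and let
\[
 d:=a+b,\qquad \delta:=(a-1)(b-1)/2,\qquad f:=2\delta-1.
\]
The semigroup $\Gamma:=\langle a,b\rangle$ has a set $G:=\NN\setminus\Gamma$ of $\delta$ gaps, and an integer $x$ lies in $\Gamma$ exactly when $f-x$ does not. Let $\mathcal C$ be the cone of vectors $\nn\in\NN^G$ such that $n_g\le n_h$ whenever $h-g\in\Gamma$. Coordinates outside $G$ are zero. Following \cite{HJO,HLO}, set
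\begin{gather*}
 Q(\nn):=\sum_{g,h\in G}\bigl(\one_{0\le h-g<a}-\one_{b\le h-g<d}\bigr)n_gn_h,\\
 P_G(\nn):=\prod_{g\in G}\frac{(q)_{n_g-n_{g-d}}}{(q)_{n_g-n_{g-a}}(q)_{n_g-n_{g-b}}},
 \qquad \mult N\nn:=\frac{(q)_N}{(q)_{N-n_f}}P_G(\nn).
\end{gather*}
For $0\le k\le2\delta$, write $L_k(\nn):=\sum_{g<k}n_g$ and $|\nn|:=\sum_gn_g$. We study
\begin{equation}\label{eq:F}
 F_{N,k}(q,t):=\sum_{\substack{\nn\in\mathcal C\\n_f\le N}}\mult N\nn q^{Q(\nn)+L_k(\nn)}t^{|\nn|},
 \qquad Z_k(q):=\sum_{\nn\in\mathcal C}P_G(\nn)q^{Q(\nn)+L_k(\nn)}.
\end{equation}
There are $\delta+1$ distinct forms $L_k$. When $a=2$, the series $Z_k$ are the left sides of \eqref{eq:AG}.

The polynomial $F_{N,0}$ is HJO's $N_{a,b;N}(q,t)$. By \cite[Theorem~1.2]{HJO}, it determines the motives of all Quot schemes of finite-colength $\Bbbk[[T^a,T^b]]$-submodules of $\Bbbk[[T]]^N$. The variable $t$ is what keeps track of the colength. HJO made the following prediction.

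\begin{conjecture}[{HJO \cite[Conjecture~1.8]{HJO}}]\label{conj}
For every $k$, we have $Z_k(q)=\prod_{m\ge1}(1-q^m)^{-p_k(m)}$ for a nonnegative $d$-periodic function $p_k$, and this product is a normalized character of $W_a(a,d)$.
\end{conjecture}

HLO proved the case $k=0$, which is \cite[Conjecture~1.7]{HJO}. To recall their theorem, let $\cc=(c_0,\ldots,c_{a-1})$. A \emph{cylindric partition} of profile $\cc$ is a tuple of partitions $(\lambda^{(i)})_{i\in\ZZ/a\ZZ}$ with $\lambda^{(i)}_j\ge\lambda^{(i+1)}_{j+c_i}$. Let $C_\cc(q)$ count these by the sum $|\lambda|$ of their entries, and let $C_{\cc,\le N}(q)$ count those with entries at most $N$. Then \cite[Theorem~1.1]{HLO} reads
\begin{equation}\label{eq:HLO}
 F_{N,0}(q,1)=(q)_N\,C_{\cc,\le N}(q),\qquad
 c_i=\lfloor(i+1)b/a\rfloor-\lfloor ib/a\rfloor .
\end{equation}
To extend \eqref{eq:HLO}, we need a profile for each $k$ and a statistic for $t$.

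An \emph{ideal} is a nonempty set $\Delta\subseteq\NN$ with $\Delta+\Gamma\subseteq\Delta$. The largest ideal that omits $k-1$ is
\[
 M_k:=\{x\ge0:k-1-x\notin\Gamma\}.
\]
It is a translate of $\Gamma\cap[2\delta-k,\infty)$. For $0\le i<a$, the least element of the latter set that is congruent to $ib$ modulo $a$ is $ib+a\eta_i$, where
\[
 \eta_i:=\max\left\{0,\left\lceil\frac{2\delta-k-ib}{a}\right\rceil\right\}.
\]
Our profile is
\begin{equation}\label{eq:profile}
 \cc(k):=(\eta_0-\eta_1,\ \ldots,\ \eta_{a-2}-\eta_{a-1},\ b-\eta_0).
\end{equation}
Writing $\lambda^{(i)}$ along the $i$th of these residue classes identifies a cylindric partition of profile $\cc(k)$ with a finitely supported function
\[
 \lambda:M_k\to\NN,\qquad \lambda(x)\ge\lambda(x+a),\quad\lambda(x)\ge\lambda(x+b).
\]
Since $M_0=\NN$, the profile $\cc(0)$ is a rotation of the balanced profile in \eqref{eq:HLO}. At the other end is the vacuum profile $\cc(2\delta)=(0,\ldots,0,b)$.

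For an ideal $\Delta$, put $\partial\Delta:=\Delta\setminus(\Delta+d)$. If $x\in\partial\Delta$, then exactly one of $x+a$ and $x-b$ lies in $\partial\Delta$ (Section~\ref{sec:cycles}). We call $x$ \emph{rising} or \emph{falling} accordingly. A cylindric partition $\lambda$ on $M_k$ with entries at most $N$ determines the ideals
\begin{equation}\label{eq:levels}
 \Delta_j:=dj+\{x\in M_k:\lambda(x)<N-j\},\qquad 0\le j<N,
\end{equation}
and the sets $\partial\Delta_j$ are disjoint. Let $\cro(\lambda)$ be the number of pairs $x,y$ in their union with $x$ rising, $y$ falling, and $x<y<x+d$. These are the crossings among the arrows $x\to x+a$ and $y\to y-b$. Define
\begin{equation}\label{eq:st}
 \st_{N,k}(\lambda):=\frac{abN-\cro(\lambda)}2-\sum_{j=0}^{N-1}\bigl|\Delta_j\cap[0,k)\bigr|,
 \qquad C_{N,k}(q,t):=\sum_\lambda q^{|\lambda|}t^{\st_{N,k}(\lambda)},
\end{equation}
where the last sum is over all such $\lambda$. Thus $C_{N,k}(q,1)=C_{\cc(k),\le N}(q)$. Our main result is the following.

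\begin{theorem}\label{thm:main}
For coprime $1<a<b$, every $N\ge0$, and every $0\le k\le2\delta$, we have
\begin{equation}\label{eq:main}
 F_{N,k}(q,t)=(q;q)_N\,C_{N,k}(q,t).
\end{equation}
\end{theorem}

The identity \eqref{eq:HLO} is the case $k=0$, $t=1$. The limit of large rank gives all of the predicted products.

\begin{corollary}\label{cor:product}
Conjecture~\ref{conj} is true. With $R_k:=\{i-\eta_i:0\le i<a\}\subset\ZZ/d\ZZ$, the exponents are
\begin{equation}\label{eq:exponents}
 p_k(m)=\bigl|R_k\setminus(R_k+m)\bigr|-1+\one_{d\mid m}.
\end{equation}
\end{corollary}

Keeping $t$ also reveals a relation between the two extreme profiles.

\begin{corollary}\label{cor:vacuum}
For every $N\ge0$, we have $C_{N,2\delta}(q,t)=C_{N,0}(q,qt)$.
\end{corollary}

Several earlier results are close to special cases of Theorem~\ref{thm:main}. For $N=1$ and $k=0$, it is the symmetry of the rational $q,t$-Catalan numbers, which follows from Mellit's theorem \cite{Mellit}. Kim and Oh \cite{KO}, extending work of Carlsson and Mellit \cite{CM}, expand elliptic Hall operators over tuples of periodic paths. Their sums are closely related to ours at $k=0$ and may give another route to that case. For $a=3$ and $t=1$, multisums of a different shape for many profiles are due to Warnaar \cite{Warnaar} and to Chern, Nguyen, Tran, and Wakhare \cite{CNTW}.

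One might hope that every profile arises from some linear term. Proposition~\ref{prop:no} shows that this already fails for $(a,b)=(3,4)$, where our profiles are the only ones that do.

\subsection{The second finite Rogers--Ramanujan identity}
Let $(a,b)=(2,3)$ and $k=2$. Then $M_2=\Gamma$ and
\[
 F_{N,2}(q,t)=\sum_{m=0}^N\frac{(q)_N\,q^{m^2+m}t^m}{(q)_m(q)_{N-m}}.
\]
For $N=1$, the ideal $\Delta_0$ is $\Gamma$, $i+\NN$, or $i+\Gamma$, with $i\ge2$. The triples $(|\lambda|,\cro,\st)$ are $(0,4,0)$, $(i-1,6,0)$, and $(i,4,1)$. Hence $C_{1,2}(q,t)=(1+q^2t)/(1-q)$, as \eqref{eq:main} requires.

\subsection{Organization of the proof}
Section~\ref{sec:hecke} finds integral kernels for two diagonal operators, depending on parameters $u$ and $v$, on a module for the affine Hecke algebra. Section~\ref{sec:shuffle} places them at two punctures of a torus. This gives a homomorphism $\cZ_{u,v}$ from closed braids to an algebra that is symmetric in $u$ and $v$. Section~\ref{sec:pentagon} attaches a series $T_\gamma$ to each simple curve and proves a pentagon relation. Section~\ref{sec:exchange} deduces that $\cZ_{u,v}(T_\gamma)=\cZ_{v,u}(T_\gamma)$. Section~\ref{sec:cycles} evaluates one quotient of two such series in both ways, obtaining the two sides of \eqref{eq:main}. Section~\ref{sec:conclusion} concludes, and Section~\ref{sec:examples} gives examples.

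We use neither \eqref{eq:HLO} nor the shuffle theorem. From \cite{HLO} we take the description of cylindric partitions by cycles and the path expansion \eqref{eq:HLOpaths}.

\section{Two integral operators on a Hecke module}\label{sec:hecke}
We describe one module in two bases. The first is suited to counting, and the second to integration. Fix real numbers $0<u,v<1$, and put $s:=\sqrt v$ and $\xi:=s-s^{-1}$.

\subsection{The module}
Let $H_n$ be the complex Hecke algebra with braid generators $\sigma_1,\ldots,\sigma_{n-1}$ and relations $\sigma_i-\sigma_i^{-1}=\xi$. Write $\sigma_w$ for the positive braid of $w\in S_n$. Let $W_{n,r}$ be the set of shortest representatives of the cosets $w(S_r\times S_{n-r})$.

The affine Hecke algebra $\widehat H_n$ is the corresponding algebra of braids in an annulus. It is generated by $H_n$ and $\rho^{\pm1}$, where the rotation $\rho$ satisfies $\rho\sigma_i\rho^{-1}=\sigma_{i+1}$ for $i\le n-2$ and $\rho^2\sigma_{n-1}\rho^{-2}=\sigma_1$. Put
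\[
 Y_i:=\sigma_{i-1}\cdots\sigma_1\,\rho\,\sigma_{n-1}^{-1}\cdots\sigma_i^{-1},
 \qquad\text{so that}\qquad Y_{i+1}=\sigma_iY_i\sigma_i .
\]
We use Bernstein's presentation \cite{Lusztig}. The $Y_i$ commute, their product is $\rho^n$, symmetric Laurent polynomials in them are central, and $\widehat H_n=\CC[Y^{\pm1}]\otimes H_n$. Placing the generators $\sigma_i,Y_i$ side by side embeds $\widehat H_n\otimes\widehat H_{n'}$ in $\widehat H_{n+n'}$.

Let $V_n=V_1^{\otimes n}$ have basis $\ket\mm$, $\mm\in\ZZ^n$, with the usual $R$-matrix action
\begin{equation}\label{eq:action}
 \sigma_i\ket\mm=\begin{cases}\ket{\mm'},&m_i<m_{i+1},\\ s\ket\mm,&m_i=m_{i+1},\\ \ket{\mm'}+\xi\ket\mm,&m_i>m_{i+1},\end{cases}
 \qquad \rho\ket\mm=\ket{m_n+1,m_1,\ldots,m_{n-1}}.
\end{equation}
Here $\mm'$ is $\mm$ with its entries $i$ and $i+1$ exchanged. The degree of $\ket\mm$ is $\sum m_i$. The vectors $\ket\mu$ with $\mu$ weakly decreasing generate $V_n$ over $H_n$.

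\begin{lemma}\label{lem:poly}
The map $p\mapsto p(Y)\ket0$ identifies $\CC[x_1^{\pm1},\ldots,x_n^{\pm1}]$ with $V_n$. If $\mu$ is weakly decreasing, then $x^\mu$ is a nonzero multiple of $\ket\mu$. Moreover,
\begin{equation}\label{eq:DL}
 s\sigma_i=v+(x_{i+1}-vx_i)\partial_i,\qquad
 \partial_ip:=\frac{p-p|_{x_i\leftrightarrow x_{i+1}}}{x_i-x_{i+1}}.
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:DL} is the action on the module induced from $\sigma_i\mapsto s$, so the map is $\widehat H_n$-linear. Let $\mu^+$ be $\mu$ with its $i$th entry raised by one. If both are weakly decreasing, then \eqref{eq:action} gives
\begin{equation}\label{eq:Ymu}
 Y_i\ket\mu=s^{\#\{j<i:\,\mu_j=\mu_i+1\}-\#\{j>i:\,\mu_j=\mu_i\}}\ket{\mu^+}.
\end{equation}
This proves the second assertion. It follows that polynomials of a given degree map onto the span of the $\ket\mm$ of that degree with $\mm\in\NN^n$. These spaces have equal dimensions. Multiplying by powers of $\rho^n$ proves bijectivity.
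\end{proof}

Encode $\mm$ by its set of \emph{positions} $P=\{nm_i+i-1:1\le i\le n\}$. This set meets each class modulo $n$ once, and $\rho$ translates it by one. The next formula is a form of the ribbon rule of Lascoux, Leclerc, and Thibon \cite{LLT}.

\begin{lemma}\label{lem:ribbon}
The elementary symmetric polynomials act by
\[
 e_r(Y)\ket P=\sum_{I\subseteq P,\ |I|=r}
 s^{\#\{(p,p')\in I\times(P\setminus I):\ p<p'<p+n\}}\,\ket{(I+n)\cup(P\setminus I)}.
\]
\end{lemma}
\begin{proof}
Let $E_r$ be the operator on the right. It commutes with $\rho$. To treat $\sigma_i$, fix the multiset $\{m_i,m_{i+1}\}$ and all other entries, both before and after the move. The pairs $(p,p')$ with at most one member in the slots $i,i+1$ then contribute a fixed power of $s$. Hence commutation with $\sigma_i$ reduces to $n=2$. In that case \eqref{eq:action} gives $E_1=\rho\sigma_1^{-1}+\sigma_1\rho=Y_1+Y_2$ and $E_2=\rho^2$, which are central.

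It now suffices to compare $E_r\ket0$ with $e_r(Y)\ket0$. We have
\[
 e_r(Y)=\sum_{w\in W_{n,r}}\sigma_wY_1\cdots Y_r\sigma_{w^{-1}},\qquad
 Y_1\cdots Y_r\ket0=s^{-r(n-r)}\ket{1^r0^{n-r}},
\]
the latter by \eqref{eq:Ymu}. Both vectors therefore lie in the span of the rearrangements of $\ket{1^r0^{n-r}}$. Every $\sigma_i$ multiplies them by $s$, so they are proportional. In both, the coefficient of $\ket{0^{n-r}1^r}$ is one. For $e_r(Y)$, it comes from the longest $w$ alone.
\end{proof}

\subsection{The kernels}
Define two diagonal operators, both commuting with $H_n$, by
\[
 \Aop\ket\mm:=\Bigl(\prod_iu^{m_i}\one_{m_i\ge0}\Bigr)\ket\mm,\qquad
 \Bop\ket\mm:=\Bigl(\prod_iv^{\max(0,-m_i)}\Bigr)\ket\mm.
\]
Fix $\tau$ with $\max(u,v)<\tau<1$. All integrals are averages over the tori $|x_i|=\tau$ and $|y_i|=1$. Put $\omega(x):=\prod_{i<j}(1-x_i/x_j)/(1-vx_i/x_j)$ and
\begin{align*}
 A(y,x)&:=\frac{\prod_{i<j}(1-uvy_i/x_j)}{\prod_{i\le j}(1-uy_i/x_j)}\,\omega(x),\\
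 B(x,y)&:=(1-v)^n\frac{\prod_{i<j}(1-vx_i/x_j)(1-vy_i/y_j)}{\prod_{i\le j}(1-x_i/y_j)(1-vy_i/x_j)}\,\omega(y).
\end{align*}
The first formula below is a version of the nonsymmetric Hall--Littlewood Cauchy identity of Blasiak, Haiman, Morse, Pun, and Seelinger \cite{BHMPS}. The second is a bilateral companion, and it will produce the linear term $L_k$. Its weight was suggested by the monopole formula (see \cite{BFN}).

\begin{proposition}\label{prop:kernels}
For a Laurent polynomial $p$, we have
\[
 (\Aop p)(y)=\int_xA(y,x)p(x),\qquad (\Bop p)(x)=\int_yB(x,y)p(y).
\]
\end{proposition}
\begin{proof}
We first show that the integral operators commute with $\sigma_i$. By \eqref{eq:DL}, $\sigma_i$ is self-adjoint for the bilinear form $\int\omega\,pp'$. It is therefore enough that its actions in $x$ and in $y$ agree on $A/\omega(x)$ and on $B/\omega(y)$. Rename the indices $i,i+1$ as $1,2$. Up to factors symmetric in each pair of variables, these two functions are
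\[
 (x_2-uvy_1)(x_1-uy_2)\quad\text{and}\quad (x_2-vx_1)(y_2-vy_1)(y_1-x_2)(x_1-vy_2).
\]
Apply either $(x_2-vx_1)\partial^x$ or $(y_2-vy_1)\partial^y$. The result is $(x_2-vx_1)(y_2-vy_1)$ times $u$ for the first function, and the same factor times
\[
 (1+v)(x_1x_2+vy_1y_2)-v(x_1+x_2)(y_1+y_2)
\]
for the second. This proves the commutation.

It remains to treat a monomial with weakly decreasing exponent $\mu$. Consider $A$. If $\mu_n<0$, the integral over $x_n$ vanishes, because $A$ is holomorphic for $\tau\le|x_n|\le\infty$. Otherwise the only interior pole in $x_1$ is $x_1=uy_1$. Its residue is $(uy_1)^{\mu_1}$ times the same integrand with the index $1$ deleted.

Next consider $B$. If $\mu_1\ge0$, the only interior pole in $y_1$ is $y_1=x_1$. It contributes $x_1^{\mu_1}$ and deletes the index $1$. If $\mu_n\le0$, the only exterior pole in $y_n$ is $y_n=x_n/v$. It contributes $(x_n/v)^{\mu_n}$ and deletes the index $n$. One of these cases always applies, so induction on $n$ finishes the proof.
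\end{proof}

On $\ell^2(\ZZ^n)$, the operator $\Aop$ is of trace class, while $\Bop$ and the elements of $\widehat H_n$ are bounded. For $h_1,h_2\in\widehat H_n$, we obtain
\begin{equation}\label{eq:trace}
 \Tr(h_2\Bop h_1\Aop)=\int_x\int_y(h_2B)(x,y)\,(h_1A)(y,x),
\end{equation}
where each $h_i$ acts on the first argument. Indeed, the diagonal block in each degree has finite rank, so its trace may be computed in the basis of monomials. The sum of all diagonal entries in that basis is the integral of the analytic kernel over the diagonal.

\section{A homomorphism from closed braids}\label{sec:shuffle}
We next organize the traces \eqref{eq:trace} into an algebra homomorphism.

Call one coordinate of the torus $(\mathbb R/\ZZ)^2$ \emph{time}. Let $\Sigma$ be the torus with one puncture at time $0$ and one at time $1/2$. A \emph{closed braid} is a link in $\Sigma\times[0,1]$ along which time strictly increases. Let $\mathcal S_n$ be spanned by the closed braids on $n$ strands, modulo isotopy through closed braids and the relation $\sigma-\sigma^{-1}=\xi$.

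The slices at times $0$ and $1/2$ are discs, and the other slices are annuli. Cutting along the two discs therefore presents $\mathcal S_n$ by bilinear symbols $[h_1,h_2]$, with $h_1,h_2\in\widehat H_n$, subject to
\[
 [gh_1g',h_2]=[h_1,g'h_2g]\qquad(g,g'\in H_n).
\]
Here $h_1$ occupies the first half of the period. Words are read from right to left in time, and in $\sigma_i$ the strand moving to the right passes over. The product $[h_1,h_2][h_1',h_2']$ is defined by stacking the second braid above the first. It equals $[h_1\otimes h_1',h_2\otimes h_2']$, since $Y_i$ carries strand $i$ around the annulus above the earlier strands and below the later ones. We work in the completed algebra $\mathcal S:=\prod_n\mathcal S_n$.

Let $\Sym$ denote averaging over independent permutations of the $x_i$ and the $y_i$. On continuous functions on our tori that are symmetric in each set of variables, define an associative product by
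\begin{gather*}
 \Phi*\Phi':=\Sym\Bigl(\Phi(x_{\le n},y_{\le n})\,\Phi'(x_{>n},y_{>n})\prod_{i\le n<j}\zeta_{ij}\Bigr),\\
 \zeta_{ij}:=\frac{(1-x_i/x_j)(1-y_i/y_j)(1-uvy_i/x_j)}{(1-x_i/y_j)(1-uy_i/x_j)(1-vy_i/x_j)}.
\end{gather*}
This is a shuffle algebra of Feigin--Odesskii type (compare \cite{Negut}), which we also complete. It is unchanged when $u$ and $v$ are exchanged.

\begin{proposition}\label{prop:hom}
The formula $\cZ_{u,v}[h_1,h_2]:=s^{-n}\Sym\bigl((h_2B)(h_1A)\bigr)$ defines an algebra homomorphism on $\mathcal S$. For symmetric Laurent polynomials $f_1,f_2$, we have
\begin{equation}\label{eq:pairing}
 \iint f_1(y)f_2(x)\,\cZ_{u,v}[h_1,h_2]=s^{-n}\Tr\bigl(f_2(Y)h_2\Bop f_1(Y)h_1\Aop\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Equation \eqref{eq:pairing} is \eqref{eq:trace}. Its right side respects the relations of $\mathcal S_n$, and these integrals determine a continuous symmetric function. Thus $\cZ_{u,v}$ is well defined.

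Split the indices into two consecutive blocks. Each of $A$ and $B$ is the product of its two block kernels and a cross factor. The cross factors are symmetric within each block of $x$ and of $y$, so they commute with $\widehat H_n\otimes\widehat H_{n'}$. Their product is $\prod_{i\le n<j}\zeta_{ij}$, which proves multiplicativity.
\end{proof}

We write $\cZ_{v,u}$ for the homomorphism obtained by exchanging $u$ and $v$ throughout, including in the definition of $s$. It has the same target as $\cZ_{u,v}$.

\section{The pentagon relation for simple curves}\label{sec:pentagon}
We attach a series to each simple curve and express it through curves with fewer strands.

\subsection{A central element}
We recall some facts about the semisimple algebras $H_N$ from \cite[Chapters~7--10]{GP}. Index the irreducible characters $\chi^\mu$ so that $\mu=(N)$ is $\sigma_i\mapsto s$. The map $h\mapsto\sum_\mu\chi^\mu(h)s_\mu$ identifies $\bigoplus_NH_N/[H_N,H_N]$, with the product $\otimes$, with the ring $\Lambda$ of symmetric functions. The central element $\sum_w\sigma_w\sigma_{w^{-1}}$ acts in the representation $\mu$ by $\chi^\mu(1)$ times the Schur element. The reciprocal of the Schur element is $(1-v)^Ns_\mu(1,v,v^2,\ldots)$. By the Cauchy identity, in plethystic notation,
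\begin{equation}\label{eq:theta}
 \theta_N:=\xi^{-N}\Bigl(\sum_{w\in S_N}\sigma_w\sigma_{w^{-1}}\Bigr)^{-1}
 \quad\text{corresponds to}\quad(-s)^Nh_N[X/(1-v)].
\end{equation}
The following lemma is an instance of the transitivity of relative norms (see \cite{Jones}).

\begin{lemma}\label{lem:norm}
Let $K$ be an element of an $H_N$-bimodule that commutes with $H_r\otimes H_{N-r}$. Modulo commutators with $H_N$, we have
\[
 (\theta_r\otimes\theta_{N-r})K\equiv\theta_N\sum_{w\in W_{N,r}}\sigma_wK\sigma_{w^{-1}}.
\]
\end{lemma}
\begin{proof}
Call the left side $K'$. Since $\theta_N$ is central, $K'\equiv\xi^N\theta_N\sum_{w\in S_N}\sigma_wK'\sigma_{w^{-1}}$. Factor $w=w'w''$ with $w'\in W_{N,r}$ and $w''\in S_r\times S_{N-r}$. The sum over $w''$ is $\xi^{-N}K$.
\end{proof}

\subsection{Decorated curves}
A \emph{simple curve} is a connected closed braid drawn on $\Sigma$ without crossings. These are the curves
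\[
 \gamma(n;\ell_1,\ell_2):=[\rho^{\ell_1},\rho^{\ell_2}]\in\mathcal S_n,\qquad\gcd(n,\ell_1+\ell_2)=1.
\]
For $h\in H_N$, form $\gamma\langle h\rangle$ by taking $N$ parallel copies of $\gamma$ and inserting $h$. Thus $\gamma\langle h\rangle=[\rho^{\ell_1N}(h\otimes1),\rho^{\ell_2N}]$. A braid can slide around the curve, so $h\mapsto\gamma\langle h\rangle$ is an algebra homomorphism $\Lambda\to\mathcal S$. For a scalar $z$, put
\[
 T_\gamma(z):=\sum_{N\ge0}z^N\gamma\langle\theta_N\rangle,\qquad T_\gamma:=T_\gamma(1).
\]
The next relation was proved by Garsia and Mellit \cite{GM} for Macdonald operators, and by Hu \cite{Hu} and Nakamura \cite{Nakamura} in the skein algebra of a punctured torus. We need it with isotopies through closed braids only, so we include a proof.

\begin{proposition}\label{prop:pentagon}
Let the simple curves $\alpha$ and $\beta$ cross exactly once, with $\alpha$ arriving from the left. If $\gamma$ is the oriented smoothing of $\alpha\cup\beta$, then
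$T_\beta T_\alpha=T_\alpha T_\gamma T_\beta$.
\end{proposition}
\begin{proof}
Let $X_{m,n}\in H_{m+n}$ be the positive braid carrying the first $m$ strands past the last $n$. Put $J_{m,n}:=X_{n,m}X_{m,n}$ and $K_r:=\theta_{m-r}\otimes X_{r,r}$ for $0\le r\le m$. Trailing identity strands are omitted. We claim that, modulo commutators with $H_m$,
\begin{equation}\label{eq:claim}
 \theta_mJ_{m,n}\equiv\sum_{r=0}^{\min(m,n)}\sum_{w\in W_{n,r}}(1_m\otimes\sigma_w)K_r(1_m\otimes\sigma_{w^{-1}}).
\end{equation}
This is trivial for $n=0$. For $n=1$, the quadratic relation gives
$J_{m,1}=1+\xi\sum_{i=1}^m\sigma_i\cdots\sigma_m\cdots\sigma_i$. Lemma~\ref{lem:norm} with $K=\sigma_m$ then gives
\begin{equation}\label{eq:n1}
 \theta_mJ_{m,1}\equiv\theta_m+\theta_{m-1}\otimes X_{1,1},\qquad\theta_{-1}:=0.
\end{equation}

For the inductive step, consider $\iota(h):=X_{1,m}(1_1\otimes h)X_{m,1}$. This map sends $J_{m,n-1}$ to $J_{m,n}$. It converts left or right multiplication by $g\otimes g'\in H_m\otimes H_{n-1}$ into multiplication by $g\otimes1_1\otimes g'$. With $j=m-r$, we have
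\[
 \iota(K_r)=(1_j\otimes X_{1,r})\,(\theta_jJ_{j,1}\otimes X_{r,r})\,(1_j\otimes X_{r,1}).
\]
All factors other than $\theta_jJ_{j,1}$ commute with $H_j$, so we may substitute \eqref{eq:n1}. Apart from their $\theta$ factors, the two resulting terms are positive braids in which no two strands cross twice. Comparing permutations gives
\[
 \iota(K_r)\equiv(1_m\otimes X_{r,1})K_r(1_m\otimes X_{1,r})+K_{r+1},\qquad K_{m+1}:=0.
\]
Now apply $\iota$ to \eqref{eq:claim} for $n-1$. The first term supplies the $w\in W_{n,r}$ with $w(r+1)=1$. The second supplies the $w\in W_{n,r+1}$ with $w(1)=1$. This proves \eqref{eq:claim}.

In the $H_n$-bimodule $H_{m+n}/[H_m,H_{m+n}]$, the element $K_r$ commutes with $H_r\otimes H_{n-r}$. Indeed, for $g\in H_r$,
\[
 (1_r\otimes g)X_{r,r}=X_{r,r}(g\otimes1_r)\equiv(g\otimes1_r)X_{r,r}=X_{r,r}(1_r\otimes g).
\]
Lemma~\ref{lem:norm} and \eqref{eq:claim} therefore give, modulo commutators with $H_m\otimes H_n$,
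\begin{equation}\label{eq:local}
 (\theta_m\otimes\theta_n)J_{m,n}\equiv\sum_r\theta_{m-r}\otimes X_{r,r}(1_r\otimes\theta_r)\otimes\theta_{n-r}.
\end{equation}

Finally, draw $m$ copies of $\alpha$ beneath $n$ copies of $\beta$, so that they cross in $X_{n,m}^{-1}$. Insert \eqref{eq:local} just before this crossing. The commutators disappear by sliding along $\alpha$ and $\beta$. The left side becomes $\beta\langle\theta_n\rangle\alpha\langle\theta_m\rangle$. On the right, $X_{r,r}$ cancels the crossings between the last $r$ copies of $\alpha$ and the first $r$ copies of $\beta$, joining them into $r$ copies of $\gamma$. At the remaining crossings, $\alpha$ lies below $\gamma$ and both lie below $\beta$. The $r$th term is thus $\alpha\langle\theta_{m-r}\rangle\gamma\langle\theta_r\rangle\beta\langle\theta_{n-r}\rangle$. Summing over $m$ and $n$ completes the proof.
\end{proof}

\section{Exchanging the two parameters}\label{sec:exchange}
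We compare a curve with its neighbor across a puncture. This yields the base case of an induction, as well as the two traces needed for Theorem~\ref{thm:main}.

\subsection{Passing a puncture}
For $\gamma=\gamma(n;\ell_1,\ell_2)$, put $\gamma':=\gamma(n;\ell_1+1,\ell_2-1)$. These two curves can be drawn disjointly, so their decorations commute. Let $\cE_{\gamma,N}(z)$ be the component on $nN$ strands of
\[
 T_{\gamma'}(z)\,T_\gamma^{-1}.
\]
Let $\chi_-$ and $\chi_+$ be the projections of $V_1$ onto $m\le0$ and $m\ge1$. Let $\varepsilon_N\in H_N$ be the central idempotent of the character $\sigma_i\mapsto-s^{-1}$.

\begin{proposition}\label{prop:puncture}
The integrals of $f_1(y)f_2(x)$ against $\cZ_{u,v}\cE_{\gamma,N}(u)$ and $\cZ_{u,v}\cE_{\gamma,N}(v)$ are, respectively,
\begin{gather}
 s^{(1-n)N}\frac{v^{\binom N2}}{(v;v)_N}
 \Tr\bigl(f_2\rho^{\ell_2N}\Bop f_1\rho^{\ell_1N}(\chi_-^{\otimes N}\otimes1)\Aop\bigr),\label{eq:boson}\\
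 s^{(1-n)N}\Tr\bigl(f_2\rho^{(\ell_2-1)N}(\varepsilon_N\chi_+^{\otimes N}\otimes1)\Bop f_1\rho^{(\ell_1+1)N}\Aop\bigr).\label{eq:fermion}
\end{gather}
Inside the traces, $f_i$ means $f_i(Y)$.
\end{proposition}
\begin{proof}
Let $\mathcal L_N$ be the space of bounded operators on $\ell^2(\ZZ^N)$ modulo commutators with $H_N$. The tensor product makes $\mathcal L:=\prod_N\mathcal L_N$ an algebra. For a bounded diagonal operator $\phi$ on $V_1$, the map $h\mapsto h\phi^{\otimes N}$ is a homomorphism $\Lambda\to\mathcal L$. Put $T[\phi]:=\sum_N\theta_N\phi^{\otimes N}$. If $\phi$ and $\psi$ are multiples of $\chi_-$ and $\chi_+$, respectively, then
\begin{equation}\label{eq:add}
 T[\phi]\,T[\psi]=T[\phi+\psi].
\end{equation}
To see this, apply Lemma~\ref{lem:norm} to $K=\phi^{\otimes r}\otimes\psi^{\otimes(N-r)}$. For $w\in W_{N,r}$, the operator $\sigma_w$ merely permutes the entries of each basis vector in the support of $K$. The matrix of $\sigma_{w^{-1}}$ is the transpose of that of $\sigma_w$. Hence $\sigma_wK\sigma_{w^{-1}}$ is $K$ with its tensor factors permuted. The sum over $r$ and $w$ is $(\phi+\psi)^{\otimes N}$.

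Divide the $nN$ slots into $n$ consecutive blocks of length $N$. The functional
\[
 K\longmapsto s^{-nN}\Tr\bigl(f_2\rho^{\ell_2N}\Bop f_1\rho^{\ell_1N}(K\otimes1)\Aop\bigr)
\]
is well defined on $\mathcal L_N$. Indeed, moving an element of $H_N$ once around the trace shifts its block by $\ell_1+\ell_2$ modulo $n$. It commutes with $K\otimes1$ until it returns to the first block, on the other side of $K$.

We obtain $\gamma'$ by pushing the first strand of $\gamma$ leftward across the puncture at time $0$. Thus, for $h'\in H_i$ and $h\in H_{N-i}$,
\[
 \gamma'\langle h'\rangle\gamma\langle h\rangle=[\rho^{\ell_1N}(h'\otimes h\otimes1)\rho^i,\ \rho^{\ell_2N-i}].
\]
Also $\rho^i\Aop\rho^{-i}=u^{-i}(\chi_+^{\otimes i}\otimes1)\Aop$. By \eqref{eq:pairing}, the first integral is therefore our functional applied to the degree $N$ part of $T[\chi_+]T[1]^{-1}$. By \eqref{eq:add}, this series is $T[\chi_-]^{-1}$. By \eqref{eq:theta}, its degree $N$ part is the image of $s^Ne_N[X/(1-v)]$. In the presence of $\Aop$, the first block is forced to be $\ket0$, where $H_N$ acts through $\sigma_i\mapsto s$. The resulting scalar is $s^Ne_N(1,v,v^2,\ldots)=s^Nv^{\binom N2}/(v;v)_N$. This gives \eqref{eq:boson}.

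Likewise, we obtain $\gamma$ by pushing the first strand of $\gamma'$ leftward across the puncture at time $1/2$. Here
\[
 \rho^i\Bop\rho^{-i}=\bigl((v\chi_-+\chi_+)^{\otimes i}\otimes1\bigr)\Bop.
\]
The same argument, applied to the copies of $\gamma'$ with $K$ placed next to $\Bop$, replaces $T_\gamma^{-1}T_{\gamma'}(v)$ by
\[
 T[v\chi_-+\chi_+]^{-1}\,T[v\chi_-+v\chi_+]=T[\chi_+]^{-1}\,T[v\chi_+].
\]
Its degree $N$ part is the image of $(-s)^Nh_N[-X]=s^Ne_N$, which is $s^N\varepsilon_N\chi_+^{\otimes N}$. This gives \eqref{eq:fermion}.
\end{proof}

\subsection{Curves on one strand}
For $n=1$, both traces have a product kernel. Put
\[
 \Omega_N(z):=\frac{z^{\binom N2}}{N!^2}\,
 \frac{\prod_{i\ne j}(1-x_i/x_j)(1-y_i/y_j)}{\prod_{i,j}(1-x_i/y_j)(1-zy_i/x_j)}.
\]

\begin{lemma}\label{lem:base}
For $\gamma=\gamma(1;0,0)$, we have $\cZ_{u,v}\cE_{\gamma,N}(u)=\Omega_N(v)$ and $\cZ_{u,v}\cE_{\gamma,N}(v)=\Omega_N(u)$.
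\end{lemma}
\begin{proof}
The operator $\chi_-^{\otimes N}\Aop$ is $\Aop$ at $u=0$, so its kernel is $\omega(x)$. By \eqref{eq:boson}, the first function is $v^{\binom N2}(v;v)_N^{-1}\Sym\bigl(B(x,y)\omega(x)\bigr)$. Its quotient by $\Omega_N(v)$ is
\[
 \frac{(1-v)^N}{(v;v)_N}\sum_{S_N\times S_N}\ \prod_{i<j}\frac{(y_i-x_j)(x_i-vy_j)}{(x_i-x_j)(y_i-y_j)}.
\]
The sum is a homogeneous polynomial of degree zero, so we may evaluate it at $y=x$. Only pairs of equal permutations survive. They give
\[
 \sum_{S_N}\prod_{i<j}\frac{x_i-vx_j}{x_i-x_j}=\frac{(v;v)_N}{(1-v)^N}
\]
by \cite[III, (1.4)]{Macdonald}. Hence the quotient is one.

The trace \eqref{eq:fermion} is $\Tr(f_2\varepsilon_N\Pi f_1\Aop)$, where $\Pi$ projects onto $\mm\in\NN^N$. The vectors $\varepsilon_N\ket\mm$ with $m_1<\cdots<m_N$ form a basis of $\varepsilon_NV_N$, and $\varepsilon_N$ kills every $\ket\mm$ with two equal adjacent entries. By Lemma~\ref{lem:ribbon}, each $e_r(Y)$ acts on this basis exactly as $e_r$ acts on the alternants $a_\mm(x)=\det(x_i^{m_j})$. Orthogonality of the alternants shows that the second function is
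\[
 \frac1{N!^2}\sum_\mm u^{m_1+\cdots+m_N}a_\mm(y)a_\mm(x^{-1})\sum_{\mm'}a_{\mm'}(x)a_{\mm'}(y^{-1}),
\]
summed over strictly increasing nonnegative vectors. The Cauchy identity evaluates it as $\Omega_N(u)$.
\end{proof}

The pentagon relation carries this symmetry to all simple curves.

\begin{theorem}\label{thm:symmetry}
For every simple curve $\gamma$, we have $\cZ_{u,v}(T_\gamma)=\cZ_{v,u}(T_\gamma)$. Consequently,
\begin{equation}\label{eq:duality}
 \cZ_{u,v}\cE_{\gamma,N}(u)=\cZ_{v,u}\cE_{\gamma,N}(u)\qquad(N\ge0).
\end{equation}
\end{theorem}
\begin{proof}
First let $\gamma=\gamma(1;0,0)$ and $\Phi_N:=\cZ_{u,v}\gamma\langle\theta_N\rangle$. Since $\rho^N=Y_1\cdots Y_N$ on $N$ strands, replacing $\gamma$ by $\gamma(1;\ell_1,\ell_2)$ multiplies $\Phi_N$ by $\prod_iy_i^{\ell_1}x_i^{\ell_2}$. The first identity of Lemma~\ref{lem:base} therefore gives
\[
 \Bigl(\prod_{i=1}^N\frac{uy_i}{x_i}-1\Bigr)\Phi_N=\sum_{j=1}^N\Omega_j(v)*\Phi_{N-j}\qquad(N\ge1).
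\]
The second identity, with $u$ and $v$ exchanged, gives the same recursion for $\cZ_{v,u}\gamma\langle\theta_N\rangle$. The factor on the left never vanishes, since $u<\tau$. This proves the first assertion for all curves on one strand.

If $\gamma$ has at least two strands, replace two adjacent parallel arcs by a crossing. A cyclic permutation multiplied by a transposition has two cycles. The new diagram thus consists of two simple curves $\alpha,\beta$ on fewer strands, which cross once and have smoothing $\gamma$. Proposition~\ref{prop:pentagon} gives $T_\gamma=T_\alpha^{-1}T_\beta T_\alpha T_\beta^{-1}$ for both values of $s$. Proposition~\ref{prop:hom} completes the induction. Applying the result to $\gamma$ and $\gamma'$ in each degree gives \eqref{eq:duality}.
\end{proof}

\section{From traces to gap vectors and cylinders}\label{sec:cycles}
We now evaluate the two sides of \eqref{eq:duality} for
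\begin{equation}\label{eq:choice}
 \gamma=\gamma(d;-k,k-b),\qquad f_1=1,\qquad f_2=e_{bN}.
\end{equation}

\subsection{Cycles and crossings}
Let $C\subset\NN$ meet each class modulo $d$ once. For $x\in C$, let $x'$ be the element of $C$ congruent to $x+a$. The set $C+d\NN$ is an ideal exactly when $x'\le x+a$ and $x\le x'+b$ for every $x$, that is, when $x'\in\{x+a,x-b\}$. Thus the sets $\partial\Delta$ are the cycles of the rank graph of \cite[Section~6]{HLO}. Each has $b$ rising and $a$ falling elements, and $\sum_{x\in\partial\Delta}\lfloor x/d\rfloor=|\NN\setminus\Delta|$.

Let $N\ge1$. Write each position of a basis vector of $V_{dN}$ as $Nx+j$ with $0\le j<N$. We call $x$ its \emph{rank} and $j$ its \emph{label}. For each label, the ranks meet every class modulo $d$ once. The blocks correspond to these classes, the entry of $\mm$ is $\lfloor x/d\rfloor$, and $\rho^N$ raises every rank by one.

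By Lemma~\ref{lem:ribbon}, the operator $U:=\rho^{-bN}e_{bN}(Y)$ preserves labels, adds $a$ to $bN$ of the ranks, and subtracts $b$ from the rest. Consider a basis vector with nonnegative ranks. Its diagonal entry in $U$ vanishes unless, for each $j$, the ranks with label $j$ form $\partial\Delta_j$ for an ideal $\Delta_j$. For such a tuple $\DD=(\Delta_0,\ldots,\Delta_{N-1})$, the entry is $s^{\cro(\DD)}$. Here $\cro(\DD)$ counts the pairs of positions whose order is reversed by the move. Put
\[
 |\DD|:=\sum_j|\NN\setminus\Delta_j|,\qquad \nu_k(\DD):=\sum_j|\Delta_j\cap[0,k)|.
\]
On the basis vector of $\DD$, the operators $\Aop$ and $\rho^{kN}\Bop\rho^{-kN}$ act by $u^{|\DD|}$ and $v^{\nu_k(\DD)}$.

\subsection{The sum over gap vectors}
Call $\DD$ \emph{rooted} if every $\Delta_j$ contains $0$. Its gap vector has coordinates $n_g=\#\{j:g\in\Delta_j\}$. Traverse the cycles $\partial\Delta_0,\ldots,\partial\Delta_{N-1}$ in this order, starting each at $0$. Let $\dinv(\DD)$ count the pairs consisting of a falling $y$ and a later rising $x$ with $x<y\le x+d$. This is the dinv of the concatenated Dyck path, in the rank form given in the proof of \cite[Theorem~3.4]{HLO}. That theorem and \cite[Lemma~3.1]{HLO} state that, for $\nn\in\mathcal C$ with $n_f\le N$,
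\begin{equation}\label{eq:HLOpaths}
 \sum_{\substack{\DD\text{ rooted}\\\text{with gap vector }\nn}}q^{\dinv(\DD)}=q^{(d-1)\binom N2+Q(\nn)}\mult N\nn .
\end{equation}

\begin{lemma}\label{lem:dinv}
If $\DD$ is rooted, then $\cro(\DD)=2\dinv(\DD)+(d-1)N$.
\end{lemma}
\begin{proof}
Consider two labels $j'<j$. The move preserves the set of positions of each label. Hence half of their mutual reversals have the rising element in cycle $j$. These are the pairs with $Nx+j<Ny+j'<N(x+d)+j$, or equivalently $x<y\le x+d$. They are exactly the pairs from these two cycles counted by dinv.

Now let $0=r_0,r_1,\ldots,r_d=0$ be one cycle, and fix $1\le e<d$. As $i$ runs from $0$ to $d-e$, the nonzero number $r_{i+e}-r_i$ starts positive and ends negative. Its changes of sign are the reversals between steps $i$ and $i+e$. Those from negative to positive are counted by dinv, and there is one more change in the other direction. Summing over $e$ and over the cycles proves the lemma.
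\end{proof}

Put $\kappa:=d\binom N2+N\,|\Gamma\cap[0,k)|$.

\begin{proposition}\label{prop:left}
With the choice \eqref{eq:choice}, we have
\[
 \iint e_{bN}(x)\,\cZ_{u,v}\cE_{\gamma,N}(u)=v^\kappa u^{N\delta}\,\frac{F_{N,k}(v,u^{-1})}{(v;v)_N}.
\]
\end{proposition}
\begin{proof}
In \eqref{eq:boson}, the factor $(\chi_-^{\otimes N}\otimes1)\Aop$ forces all ranks divisible by $d$ to be zero. The integral is therefore
\[
 \frac{v^{\binom N2-(d-1)N/2}}{(v;v)_N}\sum_{\DD\text{ rooted}}v^{\cro(\DD)/2+\nu_k(\DD)}u^{|\DD|}.
\]
For a rooted tuple, $|\DD|=N\delta-|\nn|$ and $\nu_k(\DD)=N|\Gamma\cap[0,k)|+L_k(\nn)$. Now apply Lemma~\ref{lem:dinv} and \eqref{eq:HLOpaths}.
\end{proof}

\subsection{The sum over cylinders}
On the other side, the idempotent makes the cycles disjoint, and the projection $\chi_+$ selects the profile.

\begin{proposition}\label{prop:right}
With the choice \eqref{eq:choice}, we have
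\[
 \iint e_{bN}(x)\,\cZ_{v,u}\cE_{\gamma,N}(u)=v^\kappa u^{N\delta}\,C_{N,k}(v,u^{-1}).
\]
\end{proposition}
\begin{proof}
We use \eqref{eq:fermion}, with $u$ and $v$ exchanged in all operators. The integral is
\[
 u^{-(d-1)N/2}\Tr\bigl(U\rho^{(k-1)N}(\varepsilon_N\chi_+^{\otimes N}\otimes1)\Bop\rho^{-(k-1)N}\Aop\bigr).
\]
Write $\varepsilon_N=\varepsilon_N^2$ and move one copy around the trace. Since $\gcd(b,d)=1$, repeating this places $\varepsilon_N$ on every block. The image of $\varepsilon_N^{\otimes d}$ has a basis indexed by the $\mm$ that increase strictly in each block. The operator $U$ sends such a vector $\ket\mm$ to vectors that increase weakly in each block, and $\varepsilon_N^{\otimes d}$ kills those with an equality. The diagonal entries are therefore the ones already computed.

Strict increase says that $\Delta_{j+1}\subseteq\Delta_j+d$. The projection $\chi_+$ says that no $\Delta_j$ contains $k-1$. Equivalently, $\Delta_0\subseteq M_k$, and in this case $\nu_{k-1}(\DD)=\nu_k(\DD)$. So we sum over chains of ideals
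\[
 M_k\supseteq\Delta_0\supseteq\Delta_1-d\supseteq\cdots\supseteq\Delta_{N-1}-(N-1)d.
\]
These are precisely the tuples \eqref{eq:levels}. Since $|\NN\setminus M_k|=|\Gamma\cap[0,k)|$, we have $|\DD|=\kappa+|\lambda|$. All ranks are distinct, both before and after the move, so $\cro(\DD)=\cro(\lambda)$. The integral is thus
\[
 \sum_\lambda v^{\kappa+|\lambda|}\,u^{\cro(\lambda)/2+\nu_k(\DD)-(d-1)N/2}.
\]
Because $ab=2\delta+d-1$, the exponent of $u$ equals $N\delta-\st_{N,k}(\lambda)$.
\end{proof}

\section{The finite identity and its consequences}\label{sec:conclusion}
It remains to compare the two evaluations and to let the rank grow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides equal one when $N=0$. For $N\ge1$, equation \eqref{eq:duality} and Propositions~\ref{prop:left} and~\ref{prop:right} prove \eqref{eq:main} for all real $0<q<1$ and $t>1$. For fixed $t$, both sides are convergent power series in $q$, so their coefficients agree. These coefficients are Laurent polynomials in $t^{1/2}$, so they agree identically.
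\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Huang \cite[Theorem~1.3]{Huang} proved that $Q(\nn)\ge n_f^2/\delta$ on $\mathcal C$. Since $L_k\ge0$, it follows that $F_{N,k}(q,1)\to Z_k(q)$ coefficientwise. Theorem~\ref{thm:main} gives $Z_k(q)=(q)_\infty C_{\cc(k)}(q)$.

For a profile $\cc$ with sum $b$, put $r_i:=i+c_0+\cdots+c_{i-1}$ for $0\le i<a$. These numbers are distinct modulo $d$. Borodin's formula \cite[Proposition~5.1]{Borodin} can be written
\[
 (q)_\infty C_\cc(q)=\frac{(q^d;q^d)_\infty^{a-1}}{(q)_\infty^{a-1}}
 \prod_{i<j}\ \prod_{n\ge0}(1-q^{dn+r_j-r_i})(1-q^{dn+d-r_j+r_i}).
\]
By Foda and Welsh \cite[Sections~2--3]{FW}, this is a normalized character of $W_a(a,d)$. For $\cc=\cc(k)$, we have $r_i=i-\eta_i+\eta_0$. The exponent of $(1-q^m)^{-1}$ is zero if $d\mid m$, and it is $a-1-|R_k\cap(R_k+m)|$ otherwise. This is \eqref{eq:exponents}. If $R_k+m=R_k$, then the order of $m$ in $\ZZ/d\ZZ$ divides $\gcd(a,d)=1$. Hence all exponents are nonnegative.
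\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vacuum}]
We have $L_{2\delta}(\nn)=|\nn|$, so $F_{N,2\delta}(q,t)=F_{N,0}(q,qt)$. Apply Theorem~\ref{thm:main} to both sides.
\end{proof}

\section{Further examples}\label{sec:examples}
We list the products for $(a,b)=(4,5)$, and then show that some restriction on the profile is necessary. For $(4,5)$, the gaps are $1,2,3,6,7,11$ and the modulus is $9$. Since $p_k(9)=0$ and $p_k(9-m)=p_k(m)$, four exponents determine each product. The first row is the identity of \cite{HLO}.
\[
\begin{array}{c|l|c|c}
 k&L_k(\nn)&\cc(k)&(p_k(1),\ldots,p_k(4))\\\hline
 0&0&(1,1,1,2)&(3,0,2,1)\\
 2&n_1&(1,2,0,2)&(2,2,1,1)\\
 3&n_1+n_2&(2,1,0,2)&(2,2,0,2)\\
 4&n_1+n_2+n_3&(1,1,0,3)&(2,1,2,1)\\
 7&n_1+n_2+n_3+n_6&(2,0,0,3)&(1,2,2,1)\\
 8&n_1+n_2+n_3+n_6+n_7&(1,0,0,4)&(1,1,2,2)\\
 12&|\nn|&(0,0,0,5)&(0,1,2,3)
\end{array}
\]

For $a=2$, the profiles $\cc(k)$ exhaust all profiles up to rotation. For $(a,b)=(3,4)$, they are $(1,1,2)$, $(2,0,2)$, $(1,0,3)$, and $(0,0,4)$. The one remaining profile cannot be reached by any linear term.

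\begin{proposition}\label{prop:no}
Let $(a,b)=(3,4)$ and $\cc=(0,1,3)$. There is no integral linear form $L$ such that
\[
 \sum_{\nn\in\mathcal C,\ n_f\le1}\mult1\nn q^{Q(\nn)+L(\nn)}=(1-q)\,C_{\cc,\le1}(q).
\]
\end{proposition}
\begin{proof}
The row lengths of a cylindric partition with entries at most one satisfy $l_1\le l_0$, $l_2\le l_1+1$, and $l_0\le l_2+3$. The fifteen triples with minimum zero contribute $(1+q+q^2)(1+q+\cdots+q^4)$. Hence the right side is $1+q+\cdots+q^4$, whose exponents sum to $10$.

On the left, $\nn$ is the indicator of $\varnothing$, $\{5\}$, $\{1,5\}$, $\{2,5\}$, or $\{1,2,5\}$. Each multinomial is one, and the values of $Q$ are $0,1,1,2,3$. Every gap lies in an even number of these sets, so the sum of the five exponents is odd.
\end{proof}

\end{document}
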